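# Hele-Shaw Homogenization via the Dirichlet-to-Neumann Map: Oscillations in the Interior and on the Free Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove homogenization, in every dimension, for a Hele-Shaw problem whose coefficients oscillate both in the equation for the pressure and in the velocity law on the free boundary. The interior coefficients are periodic. The velocity law is nonlinear and almost periodic, and need not have a variational structure. Earlier non-variational results required either one space dimension or the Laplacian in the interior. Following an idea of Guillen and Schwab for Neumann problems, we rewrite the problem as a nonlocal equation for the boundary and build barriers from the interior rate of homogenization.

## 1. Introduction

### 1.1 Statement of the Main Result

This paper concerns the limit $\varepsilon\to0$ of an expanding family of bounded sets $\Omega^\varepsilon_t\subset\mathbb R^d$, $d\ge2$, that starts from $\Omega_0$ and obeys

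$$
\begin{cases}
-\operatorname{div}\big(A(\tfrac x\varepsilon)\nabla u^\varepsilon\big)=F(\tfrac x\varepsilon)&\text{in }\Omega_t^\varepsilon,\\
u^\varepsilon=0&\text{on }\partial\Omega^\varepsilon_t,\\
\text{outer normal velocity}=\mathcal V(\tfrac x\varepsilon,\nabla u^\varepsilon)&\text{on }\partial\Omega^\varepsilon_t .
\end{cases}\tag{1.1}
$$

The model law is

$$\mathcal V(y,p)=g_1(y)|p|+g_0(y).\tag{1.2}$$

Turanova and Zhang [TZ1] proved homogenization of (1.1)–(1.2) for $d=1$, a result that was new even for periodic coefficients. Their argument reduces the front to an ordinary differential equation, which is not possible for $d\ge2$.

We show that the limit problem is

$$
-\operatorname{div}(\bar A\nabla\bar u)=\bar F\ \text{ in }\Omega_t,\qquad \bar u=0\ \text{ and }\ \text{outer normal velocity}=\bar{\mathcal V}(\nabla\bar u)\ \text{ on }\partial\Omega_t .\tag{1.3}
$$

Here $\bar A$ is the usual homogenized matrix and $\bar F$ is the mean of $F$. A solution is described by its arrival time $T$, so that $\Omega_t=\{T<t\}$. It is understood in the viscosity sense of Definition 2.4.

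**Theorem 1.1.** *Let $A$ and $F$ be periodic and let $\mathcal V$ be almost periodic, as in Assumptions 2.1–2.3. There is a continuous function $\bar{\mathcal V}:\mathbb R^d\setminus\{0\}\to(0,\infty)$, nondecreasing along rays, such that the following holds for every nonempty bounded open set $\Omega_0$ with $C^2$ boundary.*

1. *Problem (1.1) has a solution for every $\varepsilon>0$. Problem (1.3) has exactly one solution $\bar T$, and it is continuous.*
2. *Any solutions $T^\varepsilon$ of (1.1) converge to $\bar T$ locally uniformly. For each $t>0$, $\{T^\varepsilon\le t\}\to\{\bar T\le t\}$ in Hausdorff distance.*
3. *For all but countably many $t$, $u^\varepsilon(\cdot,t)\to\bar u(\cdot,t)$ in $L^p(\mathbb R^d)$ for every $p<\infty$.*

**Remark 1.2.** The theorem covers (1.2) when $g_0,g_1$ are Lipschitz and almost periodic, $\inf g_1>0$, and either $\inf g_0>0$ or $g_0\equiv0$. These are the two cases of [TZ1]. That paper also allows random coefficients and a slow variable, which we do not treat.

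The proof takes place on the boundary. For a bounded open set $G$, let $P^\varepsilon_G\in H^1_0(G)$ solve the first line of (1.1) in $G$. At a smooth boundary point, put $\mathcal I^\varepsilon(G,x)=\nabla P^\varepsilon_G(x)$. This is the Dirichlet-to-Neumann map, viewed as a function of the domain. Problem (1.1) becomes the nonlocal equation

$$
|\nabla T(x)|\;\mathcal V\Big(\tfrac x\varepsilon,\ \mathcal I^\varepsilon\big(\{T<T(x)\},x\big)\Big)=1 .\tag{1.4}
$$

In Section 3 we attach two speeds to each pressure gradient $q$. The first, $\mathcal V^+(q)$, is the largest speed that subsolutions of (1.4) can show in the limit. The second, $\mathcal V^-(q)$, is the smallest speed that supersolutions can show. Most of the work is in the following statement.

**Theorem 1.3.** $\mathcal V^+=\mathcal V^-$ *on* $\mathbb R^d\setminus\{0\}$.

### 1.2 Heuristics

Suppose that one front is fast at some place and another is slow at another place, under the same macroscopic pressure gradient. After an integer translation, the two fronts lie in almost the same medium. The fast one then overtakes the slow one, which the comparison principle should forbid. Making this precise takes four steps.

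- Control the pressure behind a nearly flat front, with an error of the order of one period (Section 4).
- Show that the pressure in an arbitrary rough set changes by a factor close to one when the coefficients are shifted slightly (Section 5).
- Show that the two fronts really meet, although either may have thin fingers (Section 6.1).
- Prove a comparison principle for (1.3) (Section 6.3).

### 1.3 Comments on the method

Three ideas come from the work of Guillen and Schwab [GS] on oscillatory Neumann problems. We pass to a nonlocal equation on the boundary, so that no joint interior and boundary corrector is needed. We obtain barriers from the global $O(\varepsilon)$ rate for the interior Dirichlet problem. We also move the whole equation by integer vectors that are almost periods of the boundary data.

In [GS] the boundary is a fixed hyperplane. Here it is unknown and may be rough. Lemma 5.1, which holds in every bounded open set, deals with this.

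## 2. Background and Assumptions

### 2.1 Background

**The Laplacian in the interior.** Viscosity solutions of the Hele-Shaw problem were introduced by Kim [K1]. She proved periodic homogenization of the free boundary velocity in [K2, K3], and Požár [P] treated media that are periodic in space and time. These proofs use sup- and inf-convolutions of the pressure, and so rely on the translation invariance of the Laplacian. Kim and Mellet [KM] treated the law $g_1(y)|p|$ in periodic and random media by reduction to an obstacle problem. No such reduction is available for (1.1) in general.

**Variable coefficients in the interior.** The closest earlier result is the one-dimensional theorem of [TZ1]. The same authors studied well-posedness in general dimension in [TZ2]. We do not need uniqueness for (1.1). To our knowledge, homogenization of (1.1)–(1.2) was open for $d\ge2$.

**Nonlocal formulations.** Chang-Lara, Guillen and Schwab [CGS] wrote Hele-Shaw flows of graphs as nonlocal parabolic equations. Testing a flow with smooth sets and their pressures goes back to Cardaliaguet and Rouy [CR]. The quartic penalization used below is standard for level set equations [CGG].

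### 2.2 Assumptions

Fix $0<\lambda\le1\le\Lambda$ and $\sigma\in\{0,1\}$.

**Assumption 2.1.** The matrix $A$ is symmetric, $\mathbb Z^d$-periodic and $\Lambda$-Lipschitz, with $\lambda I\le A\le\Lambda I$. The function $F$ is measurable and $\mathbb Z^d$-periodic, with $\lambda\le F\le\Lambda$.

**Assumption 2.2.** The map $t\mapsto\mathcal V(y,tp)$ is nondecreasing on $[0,\infty)$, and

$$
\lambda(\sigma+|p|)\le\mathcal V(y,p)\le\Lambda(\sigma+|p|),\qquad
|\mathcal V(y,p)-\mathcal V(y',p')|\le\Lambda\big((\sigma+|p|)|y-y'|+|p-p'|\big).
$$

**Assumption 2.3.** For each $\delta>0$ there is $R_0$ such that every ball of radius $R_0$ contains a vector $k\in\mathbb Z^d$ with

$$|\mathcal V(y+k,p)-\mathcal V(y,p)|\le\delta(\sigma+|p|)\quad\text{for all }y,p .$$

We call such a $k$ an *integer $\delta$-almost period*.

For (1.2) with almost periodic $g_0,g_1$, Assumption 2.3 follows by rounding the common almost periods of $g_0$, $g_1$ and the functions $e^{2\pi iy_j}$.

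### 2.3 Notation and the notion of solution

The constants $c,C$ are *universal* if they depend only on $d,\lambda,\Lambda$. We use standard elliptic estimates from [GT, Chapter 8].

We meet three kinds of *data* (matrix, source, velocity law):

- the data of (1.1);
- the microscopic data $(A,\varepsilon F,\mathcal V)$ with $\varepsilon\le1$;
- the data $(\bar A,\bar F)$, together with a law that is nondecreasing along rays.

When the data are understood, we write $P_G$ for the pressure, extended by zero, $\mathcal I$ for its gradient on the boundary, and $\mathcal W$ for the law. Bars refer to $(\bar A,\bar F)$.

By Hopf's lemma, $\mathcal I(G,x)$ is a positive multiple of the inner normal. If $G\subset G'$, then $P_G\le P_{G'}$. At a common smooth boundary point this gives the *global comparison property*

$$|\mathcal I(G,x)|\le|\mathcal I(G',x)| .\tag{2.1}$$

A *test function at $x_0$* is a function $\Theta\in C^\infty(\mathbb R^d)$ that has $\Theta(x_0)$ as a regular value and equals a larger constant outside a compact set. We write $\mathcal I(\Theta,x_0)=\mathcal I(\{\Theta<\Theta(x_0)\},x_0)$. By Schauder estimates, this depends continuously on $x_0$ and on smooth perturbations of $\Theta$.

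Suppose that $\Theta(x_0)=T(x_0)$. We say that $\Theta$ *touches $T$ from below* if $\Theta\le T$. It *touches $T$ from above* if $\Theta\ge\min(T,t_1)$ for some $t_1>T(x_0)$.

**Definition 2.4.** A *subflow* is a lower semicontinuous $T:\mathbb R^d\to[0,\infty]$, tending to infinity at infinity, such that at each $x_0$ with $0<T(x_0)<\infty$:

- (a) every test function touching from below satisfies $|\nabla\Theta(x_0)|\,\mathcal W(x_0,\mathcal I(\Theta,x_0))\ge1$;
- (b) there is no constant $K$ with $T(x)\ge T(x_0)-K|x-x_0|^4$ near $x_0$.

A *superflow* is an upper semicontinuous $T:\mathbb R^d\to[0,\infty)$, tending to infinity at infinity, such that every test function touching from above at a point $x_0$ with $T(x_0)>0$ satisfies $|\nabla\Theta(x_0)|\,\mathcal W(x_0,\mathcal I(\Theta,x_0))\le1$.

A function $T$ is a *solution* if its lower semicontinuous envelope $T_*$ is a subflow, its upper semicontinuous envelope $T^*$ is a superflow, and both vanish exactly on $\overline{\Omega_0}$. Its pressure at time $t$ is that of $\{T^*<t\}$.

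Thus a subflow is not too fast and a superflow is not too slow. Condition (b) prevents wet regions from appearing instantaneously. Classical solutions are solutions, by (2.1).

The next lemma, proved in Appendix A, lets us test with sets that are smooth at one point only.

**Lemma 2.5 (Rough test sets).** *Let $0<t_0=T(x_0)<\infty$. Let $\psi$ be smooth near $x_0$, with $p=\nabla\psi(x_0)\ne0$. Let $\mathcal B\subsetneq\mathcal B'$ be balls tangent at $x_0$, and let $G$ be bounded and open.*

1. *Suppose that $T$ is a subflow, $T-\psi$ has a local minimum at $x_0$, and $\psi\ge\psi(x_0)$ in $\mathcal B'$ near $x_0$. If $G\supset\{T\le t_0\}\setminus\{x_0\}$ and $G=\mathbb R^d\setminus\overline{\mathcal B}$ near $x_0$, then $|p|\,\mathcal W(x_0,\mathcal I(G,x_0))\ge1$.*
2. *Suppose that $T$ is a superflow, $T-\psi$ has a local maximum at $x_0$, and $\psi\le\psi(x_0)$ in $\mathcal B'$ near $x_0$. If $\overline G\setminus\{x_0\}\subset\{T<t_0\}$ and $G=\mathcal B$ near $x_0$, then $|p|\,\mathcal W(x_0,\mathcal I(G,x_0))\le1$.*

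## 3. Main Ideas of the Proof

Instead of solving a cell problem, we record the speeds that can occur in the limit.

Let $\Theta$ be a test function at $x_0$ with $\Theta(x_0)>0$. Write

$$\nabla\Theta(x_0)=e/V,\qquad\bar{\mathcal I}(\Theta,x_0)=-ae,\qquad|e|=1 .$$

We say that $(e,a,V)\in\mathcal S^+$ if, for some such $\Theta$, there are $\varepsilon_n\to0$, $x_n\to x_0$, $c_n\to0$ and subflows $T_n$ for the data of (1.1) with $\varepsilon=\varepsilon_n$, such that $\Theta+c_n$ touches $T_n$ from below at $x_n$. The set $\mathcal S^-$ is defined in the same way with superflows touched from above, using one truncation level $t_1>\Theta(x_0)$ for all $n$.

For $a>0$, put

$$
\begin{aligned}
\mathcal V^+(-ae)&=\sup\{\lim V_j:\ (e_j,a_j,V_j)\in\mathcal S^+,\ e_j\to e,\ \limsup a_j\le a\},\\
\mathcal V^-(-ae)&=\inf\{\lim V_j:\ (e_j,a_j,V_j)\in\mathcal S^-,\ e_j\to e,\ \liminf a_j\ge a\},
\end{aligned}
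$$

with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Both functions are nondecreasing along rays and independent of $\Omega_0$. By a diagonal argument, $\mathcal V^+$ is upper semicontinuous and $\mathcal V^-$ is lower semicontinuous.

Limits of subflows are subflows for $\mathcal V^+$, and limits of superflows are superflows for $\mathcal V^-$ (Lemma A.1). Theorem 1.3 therefore yields a single law $\bar{\mathcal V}$, which is automatically continuous. A comparison principle for this law completes the proof.

## 4. Barriers and Bounds for the Arrival Time

### 4.1 The barriers

The next estimate is the classical $O(\varepsilon)$ rate [AL, JKO]. We need a form in which the leading constant near the boundary does not depend on the domain.

**Proposition 4.1.** *Let $G$ be smooth and bounded. There are universal $C$ and $\alpha>0$, and a constant $C_G$, such that*

$$|P_G^\varepsilon(x)-\bar P_G(x)|\le\varepsilon\big(C|\nabla\bar P_G(x)|+C_G\operatorname{dist}(x,\partial G)^\alpha\big)\quad\text{for }x\in G .$$

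*The constant $C_G$ is locally uniform under smooth deformations of $G$. The same estimate holds for zero source and fixed smooth Dirichlet data.*

*Proof.* Let $\chi$ be the vector of periodic correctors, and put

$$Z=\varepsilon^{-1}\big(P_G^\varepsilon-\bar P_G\big)-\chi(\cdot/\varepsilon)\cdot\nabla\bar P_G .$$

The correctors and flux correctors are bounded, and $F-\bar F$ is the divergence of a bounded periodic field. The two-scale identity [JKO, §1.4] therefore gives $\operatorname{div}(A(\cdot/\varepsilon)\nabla Z)=\operatorname{div}b_\varepsilon$, with $|b_\varepsilon|\le C_G$.

Write $Z=Z_1+Z_2$, where $Z_1\in H_0^1(G)$ solves this equation. The De Giorgi estimate up to the boundary gives $|Z_1|\le C_G\operatorname{dist}(\cdot,\partial G)^\alpha$.

By the maximum principle, $|Z_2|\le\|\chi\|_\infty\,\omega$, where $\omega$ solves the homogeneous equation with boundary values $|\nabla\bar P_G|$. The same De Giorgi estimate gives $\omega\le|\nabla\bar P_G|+C_G\operatorname{dist}(\cdot,\partial G)^\alpha$. The case of Dirichlet data is identical. ∎

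**Corollary 4.2 (Uniform slopes).** *Consider the data of (1.1) or the microscopic data, and let $\partial G$ be smooth near $x_0\in\partial B_r(y)\cap\partial G$.*

1. *If $B_r(y)\cap G=\emptyset$, then $|\mathcal I(G,x_0)|\le C\big(r^{-1}\sup_{B_{2r}(y)}P_G+r\big)$.*
2. *If $B_r(y)\subset G$, then $|\mathcal I(G,x_0)|\ge c\,r^{-1}\inf_{B_{r/2}(y)}P_G$.*

*The constants are universal.*

*Proof.* This is the barrier argument of [GS, Proposition 4.1]. Rescale to $r=1$, which changes $\varepsilon$ and translates the coefficients.

In the annulus $B_2\setminus\overline{B_1}$ or $B_1\setminus\overline{B_{1/2}}$, let $\phi^\varepsilon$ be one of two functions: the pressure, or the solution of the homogeneous equation equal to $0$ on $\partial B_1$ and to $1$ on the other sphere. The homogenized solution is comparable to the distance to $\partial B_1$ near that sphere.

For small $\varepsilon$, Proposition 4.1 shows that $\phi^\varepsilon\le C\varepsilon$ within distance $O(\varepsilon)$ of $\partial B_1$, and that $\phi^\varepsilon\ge\varepsilon$ at distance $C\varepsilon$. The classical Lipschitz and Hopf estimates at scale $\varepsilon$ then give $c\le|\nabla\phi^\varepsilon|\le C$ on $\partial B_1$. For the remaining $\varepsilon$, the classical estimates apply directly.

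Both claims follow by comparing $P_G$ with linear combinations of these functions. ∎

For the data of (1.1), the pressure of a ball of radius $r$ is at most $Cr^2$, and at least $cr^2$ on the concentric ball of half the radius. Its boundary slope is therefore at least $cr$.

### 4.2 Bounds for the arrival time

**Lemma 4.3 (Finite speed).** *Let $T$ be a subflow for the data of (1.1) or the microscopic data. Suppose that $T\ge t$ and $T>0$ on $\overline{B_r(x_0)}$, with $r\le1$. Suppose also that $\{T\le T(x_0)\}$ lies in a bounded open set $H$, with $P_H\le\Pi$ on $B_{2r}(x_0)$ and $\Pi\ge1$. Then $T(x_0)\ge t+cr^2/\Pi$.*

*Proof.* Put $\psi=t+c\,(r^4-|x-x_0|^4)/(r^2\Pi)$. If the claim fails, $T-\psi$ has a negative minimum at some $x_1\in B_r(x_0)$, and $T(x_1)\le T(x_0)$. By condition (b), $r'=|x_1-x_0|>0$. Moreover, $T>T(x_1)$ in $B_{r'}(x_0)$.

Let $\mathcal B\subset B_{r'}(x_0)$ have radius $r'/2$ and be tangent at $x_1$. Lemma 2.5 with $G=H\setminus\overline{\mathcal B}$ and Corollary 4.2 give

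$$1\le\frac{4c\,r'^3}{r^2\Pi}\cdot\frac{C\Pi}{r'} .$$

This is false for small $c$. ∎

**Lemma 4.4.** *Let $\overline{\Omega_0}\subset B_{R_1}$ with $R_1\ge1$, and let $B_r(y)\subset\Omega_0$. For the data of (1.1), subflows and superflows that vanish exactly on $\overline{\Omega_0}$ satisfy, respectively,*

$$T\ge c\log\frac{|x|}{R_1}\ \text{ and }\ T\ge c_{R_1}\min\{1,\operatorname{dist}(x,\Omega_0)^2\};\qquad\quad T\le C\log^+\frac{|x-y|}{r}.$$

*The constants do not depend on $\varepsilon$.*

*Proof.* Let $\beta$ be smooth and bounded on $[0,\infty)$, with $\beta(0)=0$ and $0<\beta'\le1$.

Suppose that $T$ is a subflow and that $T-\beta(c\log^+(|x|/R_1))$ has a negative minimum at $x_0$. Then $r_0=|x_0|>R_1$ and $\{T\le T(x_0)\}\subset\overline{B_{r_0}}$. Apply Lemma 2.5 with $G=B_{2r_0}\setminus\overline{\mathcal B}$, where $\mathcal B$ has radius $r_0/4$ and is tangent to $B_{r_0}$ from outside. With Corollary 4.2, this gives $1\le(c/r_0)\,Cr_0$, which is false for small $c$.

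Letting $\beta$ tend to the identity proves the first bound. The second follows from the first and Lemma 4.3.

Now suppose that $T$ is a superflow and that $\beta(T)-C\log^+(|x-y|/r)$ has a positive maximum at $x_0$. Then $r_0=|x_0-y|>r$, and $T<T(x_0)$ in $B_{r_0}(y)$. Testing with the inner tangent ball of radius $r_0/2$ gives $(C/r_0)\,cr_0\le1$, which is false for large $C$. Let $\beta$ tend to the identity again. ∎

**Lemma 4.5.** $\mathcal V^+(q)\le C(\sigma+|q|)$ *and* $\mathcal V^-(q)\ge c(\sigma+|q|)$.

*Proof.* In the definition of $\mathcal S^\pm$, apply Corollary 4.2 at $x_n$ with tangent balls of a small radius $r$. Let $n\to\infty$, using Proposition 4.1, and then let $r\to0$. The limit points of $|\mathcal I^{\varepsilon_n}(\Theta,x_n)|$ lie in $[ca,Ca]$. Definition 2.4 and Assumption 2.2 give the claim. ∎

## 5. Structural Features of $\mathcal I$

The first lemma replaces translation invariance. It makes no assumption on the boundary of the domain. Its proof uses Picone's identity with a high power of the ratio of two solutions.

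**Lemma 5.1 (Dependence on the coefficients).** *Let $D$ be bounded and open, and let $g\in H^1(D)$ be bounded and nonnegative. Let $A_1,A_2$ be symmetric, with $\lambda I\le A_i\le\Lambda I$ and $\|A_1-A_2\|_\infty\le\delta$. Suppose that $u,v\in g+H_0^1(D)$ solve $\operatorname{div}(A_1\nabla u)=\operatorname{div}(A_2\nabla v)=0$. Then, for $0<\kappa<1$,*

$$\int_D\big(u-(1+\kappa)v\big)_+^2\le C\,(\operatorname{diam}D)^2\,e^{-c\kappa/\delta}\int_D|\nabla g|^2 .$$

*Proof.* We may assume that $\kappa/\delta$ is large, since otherwise the energy and Poincaré inequalities suffice. We may also add a positive constant to $v$ and send it to zero at the end. Then $\phi=u/v$ is bounded, and $(\phi-1)_+\in H^1_0(D)$.

For $j\ge1$, put $\Psi=(\phi^j-1)_+$ and

$$X=\int_{\{\phi>1\}}\phi^{j-1}v^2|\nabla\phi|^2,\qquad Y=\int_{\{\phi>1\}}\phi^{j+1}|\nabla v|^2 .$$

By the symmetry of $A_1$,

$$A_1\nabla u\cdot\nabla(v\Psi)-A_1\nabla v\cdot\nabla(u\Psi)=v^2A_1\nabla\phi\cdot\nabla\Psi .$$

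Test the two equations with $v\Psi$ and $u\Psi$ respectively, and subtract. On $\{\phi>1\}$ we have $|\nabla(u\Psi)|\le\phi^{j+1}|\nabla v|+2j\phi^jv|\nabla\phi|$. Therefore $\lambda jX\le\delta\,(Y+2j\sqrt{XY})$, and so

$$j^2X\le C(\delta j+\delta^2j^2)\,Y .$$

Next put $\zeta=(\phi^{(j+1)/2}-1)_+$. Testing the equation for $v$ with $v\zeta^2$ gives

$$\int\zeta^2|\nabla v|^2\le C\int v^2|\nabla\zeta|^2\le Cj^2X .$$

Hence $Y\le2\int|\nabla v|^2+Cj^2X$. Take $j=c/\delta$ with $c$ small. The two estimates then give $Y+j^2X\le C\int|\nabla g|^2$, so that

$$\int|\nabla(v\zeta)|^2\le C\int|\nabla g|^2 .$$

On $\{\phi>1+\kappa\}$ we have $v\zeta\ge\frac12(1+\kappa)^{(j-1)/2}u$. The Poincaré inequality for $v\zeta\in H_0^1(D)$ finishes the proof. ∎

For the rest of this section, the data are microscopic or have the matrix $\bar A$.

**Lemma 5.2.** *Let $s\le1$. Suppose that, in $B_s(x_0)$, the set $G$ coincides with a ball of radius at least $s$ or with the exterior of one, and that $x_0\in\partial G$. Then*

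$$|\nabla P_G(x)-\mathcal I(G,x_0)|\le C\,(|x-x_0|/s)^{1/2}\,|\mathcal I(G,x_0)|\quad\text{in }G\cap B_{s/2}(x_0).$$

*Proof.* Let $a=|\mathcal I(G,x_0)|$ and let $f$ be the source. Since $\inf f\ge c\sup f$, comparison with the pressure of an interior ball gives $s\sup f\le Ca$.

The Carleson estimate [CFMS] bounds $P_G$ in $B_{3s/4}(x_0)$ by $C$ times its value at depth $s/2$ on the normal, plus $Cs^2\sup f$. By the Harnack and Hopf inequalities, this is at most $Csa$. Now apply the boundary $C^{1,1/2}$ estimate [GT, Corollary 8.36]. ∎

**Lemma 5.3 (Interposition).** *Let $\kappa>0$ be smaller than a universal constant. Let $E$ be compact and let $O$ be bounded and open. Let $0<\rho=|y_0-x_0|\le1$ and $\nu=(y_0-x_0)/\rho$. Let $\mathcal B_1,\mathcal B_2$ be balls of radius $\rho/16$, with $x_0\in\partial\mathcal B_1$ and $y_0\in\partial\mathcal B_2$. Assume that:*

- *$\overline{\mathcal B_1}\cap E=\{x_0\}$, and the inner normal of $\mathcal B_1$ at $x_0$ is within $\kappa$ of $\nu$;*
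- *$\overline{\mathcal B_2}\setminus O=\{y_0\}$, and the outer normal of $\mathcal B_2$ at $y_0$ is $\nu$;*
- *$\big(E\cap(U+B_1)\big)+B_{(1-\kappa)\rho}\subset O$ for some set $U$.*

*Put $s=\sqrt\kappa\,\rho/10$, $z=(1-2\kappa)\rho\nu$ and $x^*=x_0-\kappa^{3/4}\rho\nu$. Then there are bounded open sets $G_1,G_2$ such that:*

1. *$E\setminus\{x_0\}\subset G_1$ and $\overline{G_2}\setminus\{y_0\}\subset O$;*
2. *$G_1=\mathbb R^d\setminus\overline{\mathcal B_1}$ in $B_s(x_0)$, and $G_2=\mathcal B_2$ in $B_s(y_0)$;*
3. *$(G_1\cap U)+z\subset G_2$.*

*For any sets with property 2, the slopes $a_1=|\mathcal I(G_1,x_0)|$ and $a_2=|\mathcal I(G_2,y_0)|$ satisfy*

$$P_{G_1}(x^*)\ge(1-C\kappa^{1/8})\kappa^{3/4}\rho\,a_1,\qquad P_{G_2}(x^*+z)\le(1+C\kappa^{1/8})\kappa^{3/4}\rho\,a_2 .\tag{5.1}$$

*Proof.* Take

$$
\begin{aligned}
G_1&=\big[(E+B_{\kappa\rho/4})\cup B_s(x_0)\big]\setminus\overline{\mathcal B_1},\\
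G_2&=\big[\{y:\operatorname{dist}(y,O^c)>\kappa\rho/4\}\setminus\overline{B_s(y_0)}\big]\cup\mathcal B_2 .
\end{aligned}
$$

Properties 1 and 2 are immediate. For property 3, let $x\in G_1\cap U$ and $y=x+z$. Then $y-y_0=x-x_0-2\kappa\rho\nu$, and $2\kappa\rho\le s$.

If $|x-x_0|>2s$, then $|y-y_0|>s$, and $y$ is within $(1-\frac74\kappa)\rho$ of $E\cap(U+B_1)$. Thus $y\in G_2$.

If $|x-x_0|\le2s$, then $|y-y_0|\le3s$. Since $x\notin\mathcal B_1$,

$$(y-y_0)\cdot\nu\le32s^2/\rho+2\kappa s-2\kappa\rho<-72s^2/\rho\le-8|y-y_0|^2/\rho .$$

Thus $y\in\mathcal B_2$.

Finally, $x^*+z=y_0-(\kappa^{3/4}+2\kappa)\rho\nu$. So (5.1) follows by integrating the estimate of Lemma 5.2 along $-\nu$. ∎

## 6. The Proofs of Theorems 1.3 and 1.1

### 6.1 A subflow cannot be faster than a superflow

**Proposition 6.1.** $\mathcal V^+\le\mathcal V^-$.

*Proof.* Suppose that $V_1=\mathcal V^+(-ae)>V_2=\mathcal V^-(-ae)$. Both numbers are positive and finite, by Lemma 4.5. Fix $\gamma\in(0,1)$ with $(1+\gamma)V_2<V_1$. Then fix $\kappa$ small, depending on $\gamma$ and on universal constants. Let $R_0$ be given by Assumption 2.3 with $\delta=\kappa$.

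The last parameter is a small number $h>0$. Put

$$M=h^{-N-1},\qquad\eta=h^4/M,\qquad R=e^{1/h},$$

where $N\ge1$ is a universal exponent specified in Step 3. Constants $K,K_i\ge1$ may depend on everything except $h$. A quantity is *negligible* if it is $O(h^j)$ for every $j$.

**Step 1: two flows in microscopic variables.** Take a triple in $\mathcal S^+$ far along a sequence that realizes $V_1$. Then take $n$ large in the definition of that triple. Both choices depend on $h$. With $\varepsilon_1=\varepsilon_n$, put

$$T_1(x)=\varepsilon_1^{-1}\big(T_n(\varepsilon_1x)-T_n(x_n)\big).$$

Up to an additive constant, $T_1$ is a subflow for the data $(A,\varepsilon_1F,\mathcal V)$. That constant is as large as we wish, so the subflow conditions hold wherever $|T_1|\le R$. Construct $T_2$ and $\varepsilon_2$ from $\mathcal S^-$ in the same way. We may assume that $\varepsilon_1,\varepsilon_2\le1/R$. We write $P^1,P^2$ for the corresponding pressures.

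Translate $T_2$ by an integer $\kappa$-almost period $k$, chosen so that the two touching points are within distance $R_0$ of each other. This leaves $A$ and $F$ unchanged, and the law of $T_2$ becomes $\mathcal V(\cdot+k,\cdot)$. Place the origin at the touching point of $T_1$, and call the other touching point $y_1$.

The rescaled test functions are as close as we wish to linear functions in $C^2(\overline{B_R})$. Hence, in $\overline{B_R}$,

$$T_1(0)=0,\quad T_1(x)\ge\frac{x\cdot e}{V_1}-K;\qquad T_2(y_1)=0,\quad T_2(y)\le\frac{y\cdot e}{V_2}+K .\tag{6.1}$$

Moreover, the function that touches $T_1$ at $0$ has gradient of length at most $2/V_1$ there. It is positive in a unit ball tangent to its zero set at $0$.

Let $\beta\le1$ be smooth, with $0<\beta'\le1/(1+\gamma)$ and $\beta(t)=t/(1+\gamma)$ for $t\le0$. On $\overline{B_R}\times\overline{B_R}$, consider the upper semicontinuous function

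$$\Phi(x,y)=\beta(T_2(y))-T_1(x)-\frac{|x-y|^4}{\eta}-\frac{|x|^2}{R}.$$

By (6.1) and the choice of $\gamma$,

$$\Phi\le K-\frac{|x\cdot e|}{K}-\frac{|x-y|^4}{2\eta}-\frac{|x|^2}{R}.$$

So, wherever $\Phi(x,y)\ge-3M$,

$$|x\cdot e|+|y\cdot e|+|T_1(x)|+|T_2(y)|\le K_1M,\qquad|x-y|\le K_1h,\qquad|x|^2\le K_1MR .\tag{6.2}$$

Let $H_1$ and $H_2$ be the sublevel sets of the two rescaled test functions at the levels $K_2M$ and $-K_2M$. For $K_2$ large,

$$\{T_1\le K_1M\}\subset H_1,\qquad\overline{H_2}\subset\{T_2<-K_1M\}.$$

Within $B_R$, the set $H_1$ contains $\{x\cdot e<2K_1M\}$, and $H_2$ lies in $\{x\cdot e<-2K_1M\}$.

Now apply Proposition 4.1. In microscopic variables, the term with $C_G$ tends to zero on $B_R$ as $n\to\infty$. The other term is a universal multiple of the slope. Thus there is $\ell=K_3M\ge2K_1M$ such that

$$P^1_{H_1}\le a(\ell-x\cdot e)_+,\qquad P^2_{H_2}\ge a(-\ell-x\cdot e)\qquad\text{in }B_R .\tag{6.3}$$

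**Step 2: comparison of pressures in a cylinder.** Put $W=4\ell/\kappa$. Let $x'$ denote the component of $x$ orthogonal to $e$. For $|x_*|\le R/2$ with $|x_*\cdot e|\le K_1M$, put

$$Q=Q(x_*)=\{|x\cdot e|<W,\ |x'-x_*'|<W^2\}.$$

Suppose that $G_1\subset H_1$, $G_2\supset H_2$, $|z|\le K_1h$ and $(G_1\cap Q)+z\subset G_2$. Let $x\in B_1(x_*)$, and suppose that $B_r(x)\subset G_1$, where $r\le1$ is bounded below by a power of $h$. We claim that

$$P^1_{G_1}(x)\le(1+\kappa)^2P^2_{G_2}(x+z)+\text{negligible}.\tag{6.4}$$

Write $u=P^1_{G_1}$, $v=P^2_{G_2}(\cdot+z)$ and $D=G_1\cap Q$. Let $\zeta(x')$ be a cutoff that equals $1$ for $|x'-x'_*|\le W^2/2$ and vanishes on the lateral boundary of $Q$. Put $g=\zeta u$. By (6.3) and Caccioppoli's inequality, $\|g\|_{H^1(D)}$ is bounded by a power of $1/h$.

Let $u_0,v_0\in g+H_0^1(D)$ solve the homogeneous equations with matrices $A$ and $A(\cdot+z)$ respectively. We compare $v$ with $v_0$, then $u$ with $u_0$, then $u_0$ with $v_0$.

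On the bottom of $Q$, (6.3) gives

$$u\le a(W+\ell)\le(1+\kappa)\,a\,(W-\ell-1)\le(1+\kappa)v .$$

On the rest of $\partial D$, the function $g$ vanishes. Since $v$ is a supersolution in $D$, we get $v_0\le(1+\kappa)v$.

Next extend $u-u_0$ by zero to $Q\cap\{|x'-x_*'|<W^2/2\}$. There it is a subsolution with source at most $\Lambda\varepsilon_1$. It lies between $0$ and $2aW$, and it vanishes on the top and the bottom. After we subtract the contribution of the source, the boundary De Giorgi estimate reduces its supremum by a universal factor over each lateral distance $2W$. Thus $u-u_0\le KWe^{-cW}+C\varepsilon_1W^4$ in $B_1(x_*)$, which is negligible.

Finally, Lemma 5.1 with $\delta=\Lambda K_1h$ shows that $(u_0-(1+\kappa)v_0)_+$ has negligible $L^2$ norm. Its Lipschitz constant in $B_{r/2}(x)$ is at most $KW/r$, so its value at $x$ is negligible too. This proves (6.4).

**Step 3: the two fronts meet.** We show that $\max\Phi\ge-3M$. Suppose not, and put $E=\{T_1\le0\}$ and $Q=Q(0)$. Then

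$$T_2(y)<-M\quad\text{whenever }x\in E\cap(Q+B_1)\text{ and }|y-x|\le h .\tag{6.5}$$

Let $\mathcal B$ have radius $1/2$ and be tangent at $0$ from inside to the unit ball of Step 1. Put

$$G_1=\big(H_1\cap(E+B_{h/2})\big)\setminus\overline{\mathcal B}.$$

If $\sigma=0$, Lemma 2.5 gives $\Lambda|\mathcal I(G_1,0)|\ge V_1/2$. By Lemma 5.2, there is then $y_*\in B_{h/4}$ such that $B_{2ch}(y_*)\subset G_1$ and $P^1_{G_1}\ge h/K$ on $B_{ch}(y_*)$. If $\sigma=1$, take $y_*=0$.

Put $\mu=M/(2R_0+2)$, and let $y_0$ maximize $T_2(y)-\mu|y-y_*|$ over $\overline{B_R}$. The value at $y_1$ is at least $-M/2$. Hence $T_2(y_0)\ge-M/2$, and (6.1) gives $r_0=|y_0-y_*|\le R_0+2$. By (6.5), $|y_0|>h$, and $y_0$ is not in the closure of $(G_1\cap Q)\cup H_2$.

We have $T_2<T_2(y_0)$ in $B_{r_0}(y_*)$. Let $\mathcal B'$ be the ball of radius $r_0-ch/2$ inside it that is tangent at $y_0$. Lemma 2.5 applies with

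$$G_2=\mathcal B'\cup(G_1\cap Q)\cup H_2 ,$$

and gives

$$\mu\lambda\big(\sigma+|\mathcal I(G_2,y_0)|\big)\le1 .\tag{6.6}$$

For $\sigma=1$, this is false when $h$ is small.

For $\sigma=0$, estimate (6.4) with $z=0$ gives $P^2_{G_2}\ge h/K$ on $B_{ch}(y_*)$. Apply the weak Harnack inequality on balls concentric with $\mathcal B'$, doubling the radius each time. Each of the at most $\log_2(K/h)$ steps loses a universal factor. So there is a universal $N$ such that $P^2_{G_2}\ge h^N/K$ on the concentric ball of half the radius of $\mathcal B'$. This is the exponent in the definition of $M$. Corollary 4.2 gives $|\mathcal I(G_2,y_0)|\ge h^N/K$, which again contradicts (6.6).

**Step 4: the maximum point.** Let $(x_0,y_0)$ maximize $\Phi$. By Step 3 it satisfies (6.2). Put $t_0=T_1(x_0)$, $s_0=T_2(y_0)$, $\rho=|y_0-x_0|$ and $Q=Q(x_0)$. Then

$$
\begin{aligned}
T_1(x)&\ge\psi_1(x):=t_0+\frac{\rho^4-|x-y_0|^4}{\eta}-\frac{|x|^2-|x_0|^2}{R},\\
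\beta(T_2(y))&\le\beta(s_0)+\frac{|y-x_0|^4-\rho^4}{\eta}.
\end{aligned}\tag{6.7}
$$

The last term of $\psi_1$ is negligible in $C^2(Q+B_1)$.

We first bound $\rho$ from below. Let $r=h^2/(K_4M)$, and suppose that $\rho\le r$. Then $T_1\ge t_0-17r^4/\eta$ on $\overline{B_r(x_0)}$. Lemma 4.3, with $H=H_1$ and $\Pi=KM$, gives $17r^4/\eta\ge cr^2/(KM)$. This is false for $K_4$ large.

So $\rho$ and $m=4\rho^3/\eta$ are bounded above and below by powers of $h$. Put $\nu=(y_0-x_0)/\rho$. The gradient $p_1=\nabla\psi_1(x_0)$ differs from $m\nu$ by a negligible amount, and $|D^2\psi_1|\le14m/\rho$ in $B_\rho(x_0)$. Hence $\psi_1>t_0$ in a ball of radius $\rho/15$ tangent to its level set at $x_0$. Also, $T_2<s_0$ in $B_\rho(x_0)$. Let $\mathcal B_1$ and $\mathcal B_2$ be the balls of radius $\rho/16$ inside these two balls, tangent at $x_0$ and $y_0$ respectively.

Put $E=\{T_1\le t_0\}$ and $O=\{T_2<s_0\}$. If $x\in E\cap(Q+B_1)$ and $|y-x|\le(1-\kappa)\rho$, then $\Phi(x,y)\le\Phi(x_0,y_0)$ gives

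$$\beta(T_2(y))-\beta(s_0)\le\big((1-\kappa)^4-1\big)\rho^4/\eta+\text{negligible}<0 .$$

Thus Lemma 5.3 applies with $U=Q$. Replace its sets by $G_1\cap H_1$ and $G_2\cup H_2$. By Step 1 and (6.2), this preserves properties 1–3.

**Step 5: the contradiction.** Estimate (6.4) at $x^*$, combined with (5.1), gives

$$a_1\le(1+C\kappa^{1/8})\,a_2+\text{negligible}.$$

On the other hand, Lemma 2.5, (6.7) and $\beta'\le1/(1+\gamma)$ give

$$|p_1|\,\mathcal V\big(x_0,-a_1p_1/|p_1|\big)\ge1,\qquad(1+\gamma)\,m\,\mathcal V(y_0+k,-a_2\nu)\le1 .$$

Now use Assumption 2.2, the bound $\rho\le K_1h$, and the fact that $k$ is a $\kappa$-almost period. We obtain

$$1\le\frac{1+C\kappa^{1/8}+Kh}{1+\gamma}+\text{negligible},$$

with $C$ universal. This is false when $\kappa$, and then $h$, are small. ∎

### 6.2 The proof of Theorem 1.3

It remains to show that $\mathcal V^-\le\mathcal V^+$. Suppose that $\mathcal V^+(q)<V_1<V_2<\mathcal V^-(q)$.

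The ellipsoid $\{x\cdot\bar A^{-1}x<r^2\}$ has pressure gradient $-\bar F\bar A^{-1}x/d$. So we can choose such an ellipsoid $\Omega_0$ and a point $x_*\in\partial\Omega_0$ with $\bar{\mathcal I}(\Omega_0,x_*)=q$. Take solutions $T^\varepsilon$ that start from $\Omega_0$ (Proposition A.2). Let $\underline T\le\overline T$ be their half-relaxed limits, as in Lemma A.1.

By semicontinuity and Lemma 4.5, there are smooth positive functions $v_1,v_2$ on $\partial\Omega_0$ with

$$v_1>\mathcal V^+(\bar{\mathcal I}(\Omega_0,\cdot)),\qquad v_2<\mathcal V^-(\bar{\mathcal I}(\Omega_0,\cdot)),\qquad v_i(x_*)=V_i .$$

Let $\pi$ be the projection onto $\overline{\Omega_0}$. Put $\Theta_i(x)=\operatorname{dist}(x,\Omega_0)/v_i(\pi(x))$ outside $\Omega_0$, and $\Theta_i=0$ inside. The positive level sets of $\Theta_i$ are compact and regular. They converge smoothly to $\partial\Omega_0$ as the level tends to zero. Hence, at all small positive levels,

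$$|\nabla\Theta_1|\,\mathcal V^+(\bar{\mathcal I}(\Theta_1,\cdot))<1<|\nabla\Theta_2|\,\mathcal V^-(\bar{\mathcal I}(\Theta_2,\cdot)).\tag{6.8}$$

Compose each $\Theta_i$ with a smooth increasing function that is the identity near zero. Take its derivative small enough at higher levels for $i=1$, and large enough for $i=2$. By Lemma 4.5, we can arrange that (6.8) holds at all positive levels, that $\Theta_1$ is bounded, and that $\Theta_2-\overline T\to\infty$ at infinity.

A negative minimum of $\underline T-\Theta_1$, or a positive maximum of $\overline T-\Theta_2$, would occur outside $\overline{\Omega_0}$. After adding a constant and truncating smoothly away from the touching level, we would have a test function that contradicts (6.8) and Lemma A.1. Therefore

$$\Theta_1\le\underline T\le\overline T\le\Theta_2 .$$

At a small distance $s$ from $x_*$ along the normal, this reads $s/V_1\le s/V_2$, a contradiction. ∎

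We now define $\bar{\mathcal V}=\mathcal V^+=\mathcal V^-$. It is continuous, nondecreasing along rays, and comparable to $\sigma+|q|$.

### 6.3 The proof of Theorem 1.1

**Proposition 6.2.** *Let $T_1$ be a subflow and $T_2$ a superflow for $(\bar A,\bar F,\bar{\mathcal V})$, both vanishing exactly on $\overline{\Omega_0}$. Then $T_2\le T_1$.*

*Proof.* Suppose not. Then we can choose $\gamma>0$ and a bounded smooth $\beta$, with $\beta(0)=0$ and $0<\beta'\le1/(1+\gamma)$, such that $\sup(\beta(T_2)-T_1)>0$. Let $(x_0,y_0)$ maximize

$$\beta(T_2(y))-T_1(x)-|x-y|^4/\eta .$$

As $\eta\to0$, the distance $\rho=|y_0-x_0|$ tends to zero, while $y_0$ stays away from $\overline{\Omega_0}$. Fix $\eta$ so small that $x_0\notin\overline{\Omega_0}$ and $\rho\le1$. Condition (b) gives $\rho>0$.

Put $E=\{T_1\le T_1(x_0)\}$ and $O=\{T_2<T_2(y_0)\}$. By maximality, $E+B_\rho\subset O$. In particular, $B_\rho(y_0)\cap E=\emptyset$ and $B_\rho(x_0)\subset O$. So Lemma 5.3 applies with $U=\mathbb R^d$, for every small $\kappa$.

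By translation invariance, $\bar P_{G_1}\le\bar P_{G_2}(\cdot+z)$. Hence (5.1) gives $a_1\le(1+C\kappa^{1/8})a_2$. With $m=4\rho^3/\eta$, Lemma 2.5 then gives

$$(1+\gamma)\,\bar{\mathcal V}(-a_2\nu)\le\frac1m\le\bar{\mathcal V}(-a_1\nu)\le\bar{\mathcal V}\big(-(1+C\kappa^{1/8})a_2\nu\big).$$

The first inequality bounds $a_2$ from above, independently of $\kappa$. Since $G_2\supset\mathcal B_2$, we also have $a_2\ge c\rho$. Letting $\kappa\to0$ contradicts the continuity and positivity of $\bar{\mathcal V}$. ∎

*Proof of Theorem 1.1.* Solutions of (1.1) exist by Proposition A.2. Take any family of solutions $T^\varepsilon$. Lemma A.1, Theorem 1.3 and Proposition 6.2 give $\overline T\le\underline T$. So the two limits equal a continuous solution $\bar T$ of (1.3), and $T^\varepsilon\to\bar T$ locally uniformly. Uniqueness also follows from Proposition 6.2.

By condition (b), $\{\bar T\le t\}$ is the closure of $\{\bar T<t\}$ for $t>0$. Together with Lemma 4.4, this gives the Hausdorff convergence.

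For $0<\delta<t$, choose smooth open sets $G^\pm$ with

$$\{\bar T\le t-\delta\}\subset G^-\Subset\{\bar T<t\},\qquad\{\bar T\le t\}\subset G^+\subset\{\bar T<t+\delta\}.$$

For small $\varepsilon$ we have $G^-\subset\Omega_t^\varepsilon\subset G^+$. Proposition 4.1 then gives

$$\bar u(\cdot,t-\delta)-O(\varepsilon)\le u^\varepsilon(\cdot,t)\le\bar u(\cdot,t+\delta)+O(\varepsilon).$$

The function $t\mapsto\int\bar u(x,t)\,dx$ is monotone, so it is continuous outside a countable set. At its points of continuity, the last display gives convergence in $L^p$. ∎

## 7. Two Questions

The periodicity of $A$ gives bounded correctors and exact translations. Lemma 5.1 tolerates approximate translations, with a loss that is logarithmic in the size of the cylinder. Does Theorem 1.1 hold for every almost periodic $A$?

Step 3 of Proposition 6.1 uses the alternative $\inf g_0>0$ or $g_0\equiv0$. If $g_0$ vanishes on only part of the medium, the front may run along channels and leave dry pockets behind it. What is the limit problem in that case?

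## Appendix A. Auxiliary Results

*Proof of Lemma 2.5.* We prove part 1. We may assume that $\psi(x_0)=t_0$. Let $\mathsf d$ be the signed distance to $\partial\mathcal B$, positive inside, and put

$$\tilde\psi=t_0+|p|\,\mathsf d-K\mathsf d^2 .$$

Since $\mathcal B'$ is larger than $\mathcal B$, the Hessian of $\psi-\tilde\psi$ at $x_0$ is positive definite for large $K$. So there is $r>0$ such that, in $\overline{B_{2r}(x_0)}$, we have $\tilde\psi<T$ away from $x_0$, $\nabla\tilde\psi\neq0$, and $G=\{\tilde\psi<t_0\}$.

On the closed set $Z=\mathbb R^d\setminus(G\cup B_r(x_0))$ we have $\inf T>t_0$. Hence there is a smooth $\Theta_1<T$ that equals a constant larger than $t_0$ on $Z$. Let $\zeta$ be a cutoff equal to $1$ on $B_r(x_0)$ and supported in $B_{2r}(x_0)$, and put

$$\Theta=\zeta\tilde\psi+(1-\zeta)\Theta_1 .$$

Then $\Theta<T$ away from $x_0$, and $\{\Theta<t_0\}\subset G$.

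Now add to $\Theta$ a small positive multiple of a smooth nonnegative function that vanishes near $x_0$ and equals $1$ outside $B_{r/2}(x_0)$. These properties persist. By Sard's theorem, we can choose the multiple so that $t_0$ is a regular value. Definition 2.4, (2.1) and the monotonicity of $\mathcal W$ give the claim.

Part 2 is symmetric. Use the compact set $Z=\overline G\setminus B_r(x_0)$, on which $\sup T<t_0$. Take $\Theta_1>\min(T,t_0+1)$, less than $t_0$ on $Z$ and equal to $t_0+2$ outside a compact set. ∎

**Lemma A.1 (Stability).** *Let $T^\varepsilon$ be solutions of (1.1), and put*

$$\underline T(x)=\liminf_{\varepsilon\to0,\ y\to x}T^\varepsilon(y),\qquad\overline T(x)=\limsup_{\varepsilon\to0,\ y\to x}T^\varepsilon(y).$$

*Then $\underline T$ is a subflow for $(\bar A,\bar F,\mathcal V^+)$, and $\overline T$ is a superflow for $(\bar A,\bar F,\mathcal V^-)$. Both vanish exactly on $\overline{\Omega_0}$.*

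*Proof.* Lemma 4.4 and the interior ball condition give finiteness, growth at infinity and the zero sets.

If condition (b) failed for $\underline T$ at $x_0$, Lemma 4.3 would give $\underline T(x_0)\ge\underline T(x_0)-Kr^4+r^2/K$ for all small $r$. This is impossible.

Suppose that $\Theta$ touches $\underline T$ from below at $x_0$. Fix a smooth $\xi\ge0$ that vanishes only at $x_0$ and equals $1$ outside a ball. For small $\theta>0$, $\Theta-\theta\xi$ is a test function that touches strictly. Along a sequence $\varepsilon_n\to0$, the functions $T^{\varepsilon_n}_*-(\Theta-\theta\xi)$ therefore have global minima at points $x_n\to x_0$, with values tending to zero. So the triple associated with $\Theta-\theta\xi$ belongs to $\mathcal S^+$. Letting $\theta\to0$ gives condition (a).

For $\overline T$, maximize $\min((T^\varepsilon)^*,t_1)-(\Theta+\theta\xi)$ instead. ∎

**Proposition A.2 (Existence).** *Problem (1.1) has a solution.*

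*Proof.* We use Perron's method [I]. Let $\mathcal F$ be the family of subflows that vanish exactly on $\overline{\Omega_0}$. It contains the function equal to $0$ on $\overline{\Omega_0}$ and to $\infty$ elsewhere. Let $T$ be the lower semicontinuous envelope of $\inf\mathcal F$.

The bounds of Lemmas 4.3 and 4.4 are uniform over $\mathcal F$. So the argument of Lemma A.1, with $\varepsilon$ fixed, shows that $T\in\mathcal F$.

Let $B_r(y)\subset\Omega_0$. By (2.1) and the lower bound on the slope of a ball, $S=C\log^+(|x-y|/r)$ is a subflow for large $C$. Then $\min(T,S)\in\mathcal F$, so $T\le S$. Thus $T^*$ is finite and vanishes exactly on $\overline{\Omega_0}$.

Suppose that $T^*$ is not a superflow. Then some $\Theta$ touches it from above at a point $x_0\notin\overline{\Omega_0}$, with

$$|\nabla\Theta(x)|\,\mathcal V\big(x/\varepsilon,\mathcal I^\varepsilon(\Theta,x)\big)>1\tag{A.1}$$

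at $x=x_0$. After adding a small multiple of $\xi$, the touching is strict, and (A.1) holds in a small ball $B_r(x_0)$.

For small $s>0$, put $T'=\min(T,\Theta-s)$ in $B_r(x_0)$, and $T'=T$ elsewhere. Then $T'=T$ outside $B_{r/2}(x_0)$, and $\min(T',t_1)\le\Theta-s$ everywhere.

At points where $T'=T$, the subflow conditions for $T'$ follow from those for $T$. At a point $x$ where $T'<T$, condition (b) holds because $\nabla\Theta(x)\ne0$. A test function touching $T'$ from below at such a point has the gradient of $\Theta$, and its sublevel set contains $\{\Theta<\Theta(x)\}$. So (a) follows from (A.1) and (2.1).

Hence $T'\in\mathcal F$. But $T^*(x_0)=\Theta(x_0)$, so $T'<T$ at some point near $x_0$. This contradicts the minimality of $T$. ∎

## References

- [AL] M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987), 803–847.
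- [CFMS] L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, *Indiana Univ. Math. J.* 30 (1981), 621–640.
- [CGG] Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, *J. Differential Geom.* 33 (1991), 749–786.
- [CGS] H. Chang-Lara, N. Guillen and R. Schwab, Some free boundary problems recast as nonlocal parabolic equations, arXiv:1807.02714.
- [CR] P. Cardaliaguet and E. Rouy, Viscosity solutions of increasing flows of sets. Application of the Hele-Shaw problem for power-law fluids, *SIAM J. Math. Anal.* 38 (2006), 143–165.
- [GS] N. Guillen and R. Schwab, Neumann homogenization via integro-differential operators, Part 2: singular gradient dependence, arXiv:1512.06027.
- [GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
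- [I] H. Ishii, Perron's method for Hamilton-Jacobi equations, *Duke Math. J.* 55 (1987), 369–384.
- [JKO] V. Jikov, S. Kozlov and O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
- [K1] I. Kim, Uniqueness and existence results on the Hele-Shaw and the Stefan problems, *Arch. Ration. Mech. Anal.* 168 (2003), 299–328.
- [K2] I. Kim, Homogenization of the free boundary velocity, *Arch. Ration. Mech. Anal.* 185 (2007), 69–103.
- [K3] I. Kim, Homogenization of a model problem on contact angle dynamics, *Comm. Partial Differential Equations* 33 (2008), 1235–1271.
- [KM] I. Kim and A. Mellet, Homogenization of a Hele-Shaw problem in periodic and random media, *Arch. Ration. Mech. Anal.* 194 (2009), 507–530.
- [P] N. Požár, Homogenization of the Hele-Shaw problem in periodic spatiotemporal media, *Arch. Ration. Mech. Anal.* 217 (2015), 155–230.
- [TZ1] O. Turanova and Y. P. Zhang, A Hele-Shaw problem with interior and free boundary oscillation: well-posedness and homogenization, arXiv:2508.13441.
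- [TZ2] O. Turanova and Y. P. Zhang, Well-posedness of a Hele-Shaw problem in general dimensions, arXiv:2607.20395.
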